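\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\mcat}{mcat}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DD}{\mathcal{D}}
\numberwithin{equation}{section}

\title{A sharp upper bound for the Lusternik-Schnirelmann category of relative Sullivan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the Lusternik-Schnirelmann category of a relative Sullivan algebra in terms of the word lengths that occur in its twisting and the module categories of its base and fiber morphisms. The bound ranges from the additive estimate for products to the two multiplicative estimates of Zhou, and it can be finite when the base and the fiber both have infinite category. It is attained for every choice of the parameters, which also settles a sharpness question left open by Zhou. We prove a parallel bound for the Toomer invariant.
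\end{abstract}

\section{Introduction}

The Lusternik-Schnirelmann category (LS category) $\cat(X)$ of a space $X$ is one less than the smallest number of open sets, contractible in $X$, that cover $X$. For a product one has $\cat(B\times F)\leq\cat(B)+\cat(F)$. For a general fibration $F\to E\to B$ one has only $\cat(E)+1\leq(\cat(B)+1)(\cat(F)+1)$ \cite{Var}. Hardie \cite{Hardie} showed that in the latter inequality the categories of $B$ and $F$ may be replaced by those of the projection and the fiber inclusion.

F\'elix and Halperin \cite{FH} described the rational category of a simply connected space of finite type through word length in its Sullivan model. Their description defines the LS category of any Sullivan algebra \cite{FHT2}. The algebraic counterpart of a fibration is a relative Sullivan algebra
$$
(\Lambda Z,d)\stackrel{p}{\longrightarrow}(\Lambda V,d)=(\Lambda Z\otimes\Lambda W,d)\stackrel{i}{\longrightarrow}(\Lambda W,\bar d).
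$$
Without connectivity and finiteness assumptions the topological inequalities do not transfer directly to this setting, and F\'elix, Halperin and Thomas \cite{FHT2} asked whether an analogue holds. Zhou \cite[Theorem 1.1]{Zhou} proved that
\begin{equation}\label{zhou1}
\cat(\Lambda V)\leq(\cat(\Lambda Z)+1)(\cat(\Lambda W)+1)-1,
\end{equation}
and that, if $\Lambda V$ is minimal and $\cat(\Lambda W)\geq1$,
\begin{equation}\label{zhou2}
\cat(\Lambda V)\leq(\cat(\Lambda Z)+1)\cat(\Lambda W).
\end{equation}
To our knowledge these are the best earlier bounds in this generality. The first is sharp. Whether the second can be lowered when $\cat(\Lambda Z)\geq1$ and $\cat(\Lambda W)\geq2$ is left open in \cite{Zhou}.

We strengthen these estimates in two ways. First, we use the module categories $\mcat(p)\leq\cat(\Lambda Z)$ and $\mcat(i)\leq\cat(\Lambda W)$ of the two morphisms. Second, we measure the distance from a product. The \textbf{twisting set} $S$ consists of the pairs $(a,b)$, with $a\geq1$ and $b\geq0$, such that $dw$ has a nonzero component in $\Lambda^aZ\otimes\Lambda^bW$ for some $w\in W$. For integers $m,n\geq0$ put
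$$
\kappa_S(m,n)=\max\Big\{\sum_{j=1}^k(n+1-a_j-b_j)\ :\ k\geq0,\ (a_j,b_j)\in S,\ \sum_{j=1}^ka_j\leq m\Big\}.
$$
Pairs may be repeated, and the empty sum is $0$. Thus $0\leq\kappa_S(m,n)\leq mn$, and $\kappa_S$ is nondecreasing in both variables.

\begin{thm}\label{main intro}
Let $\Lambda V=\Lambda Z\otimes\Lambda W$ be a relative Sullivan algebra with twisting set $S$. Put $m=\mcat(p)$ and $n=\mcat(i)$.

(i) We have $\max\{m,n\}\leq\cat(\Lambda V)\leq(m+1)(n+1)-1$.

(ii) If the base and the fiber are minimal and $m,n$ are finite, then
$$
\cat(\Lambda V)\leq m+n+\kappa_S(m,n).
$$
\end{thm}

No finite type hypothesis is made, and the base and the fiber can always be made minimal (Remark \ref{make minimal}). The following special case shows the size of the gain.

\begin{cor}\label{length intro}
In the situation of Theorem \ref{main intro}(ii), suppose that $a+b\geq s$ for all $(a,b)\in S$. Then
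$$
\cat(\Lambda V)\leq m+n+m\cdot\max\{0,\,n+1-s\}.
$$
\end{cor}

The cases $s=1$ and $s=2$ imply \eqref{zhou1} and \eqref{zhou2}. Each further increase of $s$ lowers the bound by $m$, until the additive bound $m+n$ is reached at $s=n+1$. No better bound depending only on $m$, $n$ and $S$ exists.

\begin{thm}\label{sharp intro}
Let $m\geq0$ and $n\geq1$.

(i) Let $S$ be any set of pairs $(a,b)$ with $a\geq1$, $b\geq0$. There is a finitely generated relative Sullivan algebra with $V=V^{\geq2}$, with minimal base and fiber and with twisting set contained in $S$, such that
$$
\mcat(p)=\cat(\Lambda Z)=m,\qquad \mcat(i)=\cat(\Lambda W)=n,
$$
and $\cat(\Lambda V)=m+n+\kappa_S(m,n)$.

(ii) There is a minimal Sullivan algebra $\Lambda V$ with $\cat(\Lambda V^1)=m$, $\cat(\Lambda V^{\geq2})=n$ and $\cat(\Lambda V)=(m+1)n$.
\end{thm}

Part (ii) answers the question left open in \cite{Zhou}. The bound \eqref{zhou2} cannot be lowered, even for the extension $\Lambda V^1\to\Lambda V$ considered by F\'elix, Halperin and Thomas.

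The finiteness criterion \cite[Corollary 1.2]{Zhou} concerns this extension, with $V^{\geq2}$ of finite type, and examples in \cite{Zhou} show that it fails for general extensions. Stated for the morphisms, it holds without restriction.

\begin{cor}\label{finite intro}
A relative Sullivan algebra has finite LS category if and only if $\mcat(p)$ and $\mcat(i)$ are finite. In particular, an arbitrary minimal Sullivan algebra $\Lambda V$ has finite LS category if and only if $\mcat(\Lambda V^1\to\Lambda V)$ and $\cat(\Lambda V^{\geq2})$ are finite.
\end{cor}

Our method also applies to the Toomer invariant $e$. The next theorem contains all the bounds of \cite[Theorem 1.3]{Zhou}; see Remark \ref{compare e}.

\begin{thm}\label{e intro}
Let $\Lambda V=\Lambda Z\otimes\Lambda W$ be a relative Sullivan algebra with twisting set $S$ and $e_{\Lambda Z}(\Lambda V)=m<\infty$. Let $\ell\geq0$ be an integer such that, for every $t$, each coboundary of $\Lambda W$ lying in $\Lambda^{\geq t}W$ has a primitive in $\Lambda^{\geq t-\ell}W$. Then
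$$
e(\Lambda V)\leq m+e(\Lambda W)+\kappa_S(m,\ell).
$$
\end{thm}

Like \cite{Zhou}, we work with the module category of Halperin and Lemaire \cite{HL} and return to the LS category by Hess' theorem \cite{hess}. Theorem \ref{main intro}(i) is the module analogue of Hardie's inequality; note that the module category of a map can be smaller than its category \cite{Stanley}. Once module category is expressed by tensor powers, its proof is the known argument that indices of descendability are submultiplicative (see \cite{Mathew} for the notion, and \cite[Lemma 5.22]{Aoki}).

The main new result is Theorem \ref{main intro}(ii). To prove it we construct a null-homotopy on the bar construction of the fiber with a controlled loss of word length, and then treat the twisting as a perturbation, in the spirit of homological perturbation theory. For fibrations over an even Eilenberg--Mac Lane space, bounds depending on a measure of triviality were obtained earlier by Cuvilliez and Jessup \cite{CJ}.

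Section 2 sets up the resolutions that we need and derives the basic properties of the module category of a morphism. Section 3 proves the upper bounds for the category, then their sharpness, and finally the bound for the Toomer invariant.

\section{Preliminaries}

\subsection{Notation and Conventions}

We work over a field $\kk$ of characteristic zero. Every commutative differential graded algebra (CDGA) $A$ below satisfies $A=\kk\oplus I_A$, where $I_A=A^{\geq1}$. Modules are $\mathbb Z$-graded DG modules unless stated otherwise, and the Koszul sign rule is in force.

A \textbf{Sullivan algebra} is a CDGA $\Lambda V$, with $V=V^{\geq1}$, such that $V$ has a well-ordered homogeneous basis in which the differential of each element is a polynomial in the earlier ones. It is \textbf{minimal} if $dV\subset\Lambda^{\geq2}V$. Here $\Lambda^qV$ denotes the elements of word length $q$, and $\Lambda^{\geq q}V=\Lambda V$ for $q\leq0$. In a \textbf{relative Sullivan algebra} $\Lambda Z\otimes\Lambda W$, such a basis consists of a basis of $Z$ followed by a basis of $W$.

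By recursion along the basis, assign to each basis element $v$ a positive integer, its \textbf{height}, larger than the height of every monomial in $dv$. The height of a monomial is the sum of the heights of its factors. This is possible because $dv$ is a finite sum. Height is an extra grading of the algebra $\Lambda V$, and $d$ strictly lowers it. We say that an element has height $<\tau$ if all its homogeneous components do.

In a relative Sullivan algebra we write
$$
d=d_0+\delta,\qquad \delta=\sum_{(a,b)\in S}\delta_{a,b}.
$$
Here $d_0$ is the differential of the product $(\Lambda Z,d)\otimes(\Lambda W,\bar d)$, and $\delta_{a,b}$ is a derivation that vanishes on $Z$ and maps $W$ into $\Lambda^aZ\otimes\Lambda^bW$. The sum is finite on each element.

We write $\DD(A)$ for the derived category of $A$-modules and use the following standard facts (see \cite[\S6 and Lemma 14.1]{FHT}).
\begin{itemize}
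\item Morphisms in $\DD(A)$ out of a semifree module are homotopy classes of module morphisms.
\item If $M'\subset M$ is a submodule, a morphism to $M$ in $\DD(A)$ factors through $M'$ if and only if its composite with $M\to M/M'$ is zero.
\item For a CDGA morphism $A\to A'$, the functor $A'\otimes^L_A-$ preserves derived tensor products and is left adjoint to restriction. Both functors are equivalences if $A\to A'$ is a quasi-isomorphism.
\item A relative Sullivan algebra is semifree over its base.
\end{itemize}

\subsection{Semifree Resolutions}

In this subsection $\Lambda V$ is minimal. We need resolutions of the ideals $\Lambda^{\geq t}V$ with good control of word length. They are variants of resolutions that go back to \cite{FH} (see also \cite[Proposition 9.4]{FHT2}), and we prove them in the form required here.

\begin{defn}
A $\Lambda V$-module $P$ is \textbf{weighted} if it has an extra grading, called weight, such that multiplication by $\Lambda^qV$ raises weight by $q$ and $d(F^jP)\subset F^{j+1}P$. Here $F^jP$ is the span of the elements of weight at least $j$. The ideals $\Lambda^{\geq t}V$ are weighted by word length.

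A morphism $\pi:P\to\Lambda^{\geq t}V$ from a weighted module is \textbf{strict} if it is surjective, preserves weight, and for each $j\geq t$ every cocycle in $F^{j+1}\ker\pi$ has a primitive in $F^j\ker\pi$.
\end{defn}

\begin{lem}\label{lifting}
Let $\pi:P\to\Lambda^{\geq t}V$ be strict. Let $Q=\Lambda V\otimes Y$ be a weighted module, where $Y$ has a well-ordered basis of homogeneous elements of weight at least $t$, and the differential of each basis element lies in the submodule generated by the earlier ones. Then every morphism $\phi:Q\to\Lambda^{\geq t}V$ that preserves the filtrations $F^j$ has a lift $\psi:Q\to P$ that preserves them and satisfies $\pi\psi=\phi$.
\end{lem}

\begin{proof}
Let $y$ be a basis element of weight $j$, and suppose that $\psi$ is defined on the earlier ones. Choose $x\in F^jP$ with $\pi x=\phi y$. Then $\psi(dy)-dx$ is a cocycle in $F^{j+1}\ker\pi$, so it equals $dx'$ with $x'\in F^j\ker\pi$. Put $\psi y=x+x'$.
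\end{proof}

\begin{lem}\label{height}
Let $K$ be a complex with extra gradings by weight and by height, the heights being non-negative integers. Suppose that $d=\partial+d'$, where $\partial$ preserves height and raises weight by exactly one, while $d'$ strictly lowers height and raises weight by at least one. Suppose that $(K,\partial)$ has no cohomology in weights greater than $j$. Then every $d$-cocycle in $F^{j+1}K$ of height $<\tau$ has a $d$-primitive in $F^jK$ of height $<\tau$.
\end{lem}

\begin{proof}
Let $x$ be such a cocycle. Its component of largest height is a $\partial$-cocycle in $F^{j+1}K$. It therefore equals $\partial y$ for some $y\in F^jK$ of the same height. The cocycle $x-dy$ lies in $F^{j+1}K$ and has smaller height. The result follows by induction.
\end{proof}

\begin{lem}\label{tor}
Regard $\Lambda V$ as a graded algebra without differential, and let $t\geq1$. Then $\Tor_k^{\Lambda V}(\kk,\Lambda^{\geq t}V)$ is concentrated in word length $t+k$.
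\end{lem}

\begin{proof}
The minimal free resolution shows that the word length is at least $t+k$. On the other hand, this group is isomorphic to $\Tor_{k+1}^{\Lambda V}(\kk,\Lambda V/\Lambda^{\geq t}V)$. The module $\Lambda V/\Lambda^{\geq t}V$ has a finite filtration whose quotients are trivial modules of word length at most $t-1$. By the Koszul resolution, $\Tor_{k+1}^{\Lambda V}(\kk,\kk)$ has word length $k+1$. Hence the word length is also at most $t+k$.
\end{proof}

\begin{prop}\label{resolution}
For $t\geq1$ there is a strict semifree resolution
$$
\pi:P_t=\Lambda V\otimes X\stackrel{\simeq}{\longrightarrow}\Lambda^{\geq t}V
$$
in which $X$ is concentrated in weight $t$ and in degrees at least $t$. Moreover, $P_t$ has a height grading preserved by $\pi$, and $d=\partial+d'$ as in Lemma \ref{height}, where $(P_t,\partial)$ is the minimal free resolution of $\Lambda^{\geq t}V$ over the graded algebra $\Lambda V$.
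\end{prop}

\begin{proof}
Let $(\Lambda V\otimes X_k,\partial)_{k\geq0}$ be that minimal free resolution, chosen homogeneous for degree, word length and height. Put $X=\bigoplus X_k$, and let $\pi$ be the augmentation, extended by zero for $k\geq1$. Give an element of $\Lambda V\otimes X_k$ its word length minus $k$ as weight, and its internal degree minus $k$ as degree. By Lemma \ref{tor}, $X$ has weight $t$ and degrees at least $t$. The map $\partial$ raises degree and weight by one, $\pi$ preserves them, and $\ker\pi$ is $\partial$-acyclic.

We define $d$ on $X$ by induction on height, and extend it by the Leibniz rule. We require that $d^2x=0$, that $\pi dx=d\pi x$, and that $dx-\partial x$ lie in $F^{t+1}P_t$ and have smaller height than $x$. Since $\Lambda V$ is minimal, $d'=d-\partial$ then has the stated properties wherever it is defined.

Let $x$ be a basis element of $X$ of height $\tau$, and suppose that $d$ is defined on the submodule generated by the elements of $X$ of height $<\tau$. This submodule contains all elements of height $<\tau$. It also contains $\partial x$, because $\partial x\in\Lambda^{\geq1}V\otimes X$. Choose $y\in F^{t+1}P_t$ of height $<\tau$ with $\pi y=d\pi x$. Then
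$$
d(\partial x+y)=d'\partial x+dy
$$
is a cocycle in $F^{t+2}\ker\pi$ of height $<\tau$. Apply Lemma \ref{height} to the part of $\ker\pi$ of height $<\tau$. It gives $y'\in F^{t+1}\ker\pi$ of height $<\tau$ with $dy'=d(\partial x+y)$. Then $dx=\partial x+y-y'$ meets all the requirements.

The filtration of $X$ by height shows that $P_t$ is semifree. Lemma \ref{height}, applied to $\ker\pi$ for all $j$, shows that $\pi$ is a strict quasi-isomorphism.
\end{proof}

We also use the normalized bar construction. For an inclusion of CDGAs $R\subset E$ and an $E$-module $M$, it is the $E$-module
$$
B_R(E,M)=\bigoplus_{k\geq0}E\otimes_R\big(s(E/R)\big)^{\otimes_Rk}\otimes_RM,
$$
where $s$ lowers degree by one. Its elements are written $c_0[c_1|\cdots|c_k]x$. The differential is the sum of two parts. One applies the given differential to each factor in turn. The other multiplies adjacent factors, and does not depend on the differentials of $E$ and $M$. The augmentation $\epsilon:B_R(E,M)\to M$ sends $c_0[\,]x$ to $c_0x$ and vanishes for $k\geq1$. It is a morphism of $E$-modules. It is a quasi-isomorphism with no flatness assumption, because of the usual homotopy $c_0[c_1|\cdots|c_k]x\mapsto1[c_0|\cdots|c_k]x$.

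\subsection{Lusternik-Schnirelmann category}

Let $\Lambda V$ be a minimal Sullivan algebra. Factor the projection $\Lambda V\to\Lambda V/\Lambda^{>m}V$ as a Sullivan extension followed by a quasi-isomorphism. The \textbf{LS category} $\cat(\Lambda V)$ is the least $m$ for which this extension has a CDGA retraction. The LS category of any other CDGA is that of its minimal model.

\begin{thm}[Hess \cite{hess}; {\cite[Theorem 9.4]{FHT2}}]\label{Hess}
For a minimal Sullivan algebra $\Lambda V$, $\cat(\Lambda V)$ is the least $m$ such that $\Lambda V\to\Lambda V/\Lambda^{>m}V$ has a left inverse in $\DD(\Lambda V)$. Equivalently, it is the least $m$ such that the inclusion $\Lambda^{>m}V\to\Lambda V$ is zero in $\DD(\Lambda V)$.
\end{thm}

For a CDGA $A$, let $\mu_A^k:I_A^{\otimes k}\to A$ be the $k$-th derived tensor power over $A$ of the inclusion $I_A\to A$.

\begin{defn}
The \textbf{module category} $\mcat(f)$ of a CDGA morphism $f:A\to A'$ is the least $m\geq0$ such that $f\circ\mu_A^{m+1}=0$ in $\DD(A)$. It is $\infty$ if there is no such $m$.
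\end{defn}

\begin{lem}\label{basic}
Let $f:A\to A'$ and $g:A'\to A''$ be CDGA morphisms.

(i) $\mcat(gf)\leq\min\{\mcat(f),\mcat(g)\}$.

(ii) If one of $f,g$ is a quasi-isomorphism, then $\mcat(gf)$ equals the module category of the other.

(iii) If $(I_A)^{m+1}=0$, then $\mcat(f)\leq m$. If $H^*(f)$ is nonzero on a product of $k$ classes of positive degree, then $\mcat(f)\geq k$.
\end{lem}

\begin{proof}
The map $f$ induces $f_k:I_A^{\otimes k}\to I_{A'}^{\otimes k}$ in $\DD(A)$ with $\mu_{A'}^kf_k=f\mu_A^k$. This gives (i). If $f$ is a quasi-isomorphism, then $f_k$ is an isomorphism and restriction along $f$ is an equivalence. If $g$ is a quasi-isomorphism, it is invertible in $\DD(A)$. This gives (ii). For (iii), note that $\mu_A^k$ factors through the ideal $(I_A)^k$, and that the image of $H^*(\mu^k_A)$ contains all products of $k$ classes of positive degree.
\end{proof}

The next proposition shows that our definition agrees with the usual one in terms of word length (compare \cite{HL,Stanley}).

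\begin{prop}\label{word length}
Let $\Lambda V$ be a Sullivan algebra and $t\geq1$. Then $\mu_{\Lambda V}^t$ factors in $\DD(\Lambda V)$ through the inclusion $\Lambda^{\geq t}V\to\Lambda V$. If $\Lambda V$ is minimal, then this inclusion also factors through $\mu_{\Lambda V}^t$.
\end{prop}

\begin{proof}
The first factorization is given by multiplication. For the second, write $I=\Lambda^{\geq1}V$. By Lemma \ref{lifting}, the composite $P_{t+1}\to\Lambda^{\geq t+1}V\subset\Lambda^{\geq t}V$ lifts to a morphism
$$
P_{t+1}\to F^{t+1}P_t=I\otimes_{\Lambda V}P_t .
$$
Thus the inclusion $\Lambda^{\geq t+1}V\to\Lambda^{\geq t}V$ factors through the multiplication $I\otimes^L\Lambda^{\geq t}V\to\Lambda^{\geq t}V$. The claim follows by induction, the case $t=1$ being trivial.
\end{proof}

Theorem \ref{Hess}, Proposition \ref{word length} and Lemma \ref{basic}(ii) give
\begin{equation}\label{cat=mcat}
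\cat(A)=\mcat(\id_A)
\end{equation}
for every CDGA $A$. By Lemma \ref{basic}(i), the module category of a morphism is therefore at most the LS category of its source and of its target.

\begin{rmk}\label{make minimal}
By \cite[Theorem 14.9]{FHT}, the base of a relative Sullivan algebra has a quasi-isomorphism onto a minimal Sullivan algebra. After base change along it, the same theorem splits off a contractible tensor factor and leaves a minimal fiber. By Lemma \ref{basic}(ii), these operations do not change $\cat(\Lambda V)$, $\mcat(p)$ or $\mcat(i)$. The twisting set depends on the choice of generators, and our estimates hold for every choice.
\end{rmk}

We also need a module version of the mapping theorem (\cite{FH}, \cite[Theorem 9.3]{FHT2}).

\begin{prop}\label{mapping}
If the relative Sullivan algebra $\Lambda V=\Lambda Z\otimes\Lambda W$ is a minimal Sullivan algebra, then $\mcat(i)=\cat(\Lambda W)$.
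\end{prop}

\begin{proof}
We already know that $\mcat(i)\leq\cat(\Lambda W)$. Suppose that $\mcat(i)=t-1<\infty$, and let $\pi:P_t\to\Lambda^{\geq t}V$ be as in Proposition \ref{resolution}. By Proposition \ref{word length}, $i\pi:P_t\to\Lambda W$ is null-homotopic. Hence the induced morphism
$$
\bar\pi:\bar P=\Lambda W\otimes_{\Lambda V}P_t\to\Lambda^{\geq t}W
$$
becomes null-homotopic after composition with $\Lambda^{\geq t}W\to\Lambda W$.

We claim that $\bar\pi$ is strict. It is surjective and preserves weight and height, and $\bar P$ inherits the decomposition $d=\partial+d'$. Since $\bar P=\kk\otimes_{\Lambda Z}P_t$, the cohomology of $(\bar P,\partial)$ is $\Tor^{\Lambda Z}(\kk,\Lambda^{\geq t}V)$, computed without differentials. As graded $\Lambda Z$-modules,
$$
\Lambda^{\geq t}V=\big(\Lambda Z\otimes\Lambda^{\geq t}W\big)\oplus\bigoplus_{0\leq q<t}\Lambda^{\geq t-q}Z\otimes\Lambda^qW.
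$$
The first summand contributes $\Lambda^{\geq t}W$, on which $\bar\pi$ induces the identity. By Lemma \ref{tor}, the other summands contribute to $\Tor_k$ only in word length $t+k$, that is, in weight $t$. Thus $\bar\pi$ is surjective on $\partial$-cohomology, and bijective in weights greater than $t$. By the long exact sequence, $\ker\bar\pi$ has no $\partial$-cohomology in weights greater than $t$. Lemma \ref{height} proves the claim.

By Lemma \ref{lifting}, the resolution of $\Lambda^{\geq t}W$ given by Proposition \ref{resolution} lifts through $\bar\pi$. Therefore $\Lambda^{\geq t}W\to\Lambda W$ is zero in $\DD(\Lambda W)$, and $\cat(\Lambda W)\leq t-1$.
\end{proof}

\section{Main Theorems}

\subsection{Estimating the module category}

We first prove the estimate that does not involve the twisting.

\begin{proof}[Proof of Theorem \ref{main intro}(i)]
The lower bound was observed after \eqref{cat=mcat}. Assume that $m$ and $n$ are finite, and let $\nu:\Lambda^{\geq1}Z\otimes\Lambda W\to\Lambda V$ be the inclusion of $\ker i$. Since $i\mu_{\Lambda V}^{n+1}=0$, the morphism $\mu_{\Lambda V}^{n+1}$ factors through $\nu$. Taking tensor powers, we see that $\mu_{\Lambda V}^{(m+1)(n+1)}$ factors through $\nu^{\otimes(m+1)}$.

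Now $\nu=\Lambda V\otimes_{\Lambda Z}^L\mu_{\Lambda Z}^1$, so $\nu^{\otimes(m+1)}=\Lambda V\otimes_{\Lambda Z}^L\mu_{\Lambda Z}^{m+1}$. This morphism is adjoint to $p\mu_{\Lambda Z}^{m+1}=0$, and hence is zero. The bound follows from \eqref{cat=mcat}.
\end{proof}

For the finer estimate we need a single null-homotopy on the fiber that controls all word lengths at once. Let $\Lambda W$ be minimal and $n\geq0$. For monomials $c_0,\ldots,c_k,x$, give
$$
c_0[c_1|\cdots|c_k]x\in B_\kk(\Lambda W,\Lambda^{>n}W)
$$
as weight the sum of the word lengths of $c_0,\ldots,c_k,x$, minus $k$. This weight is at least the word length of $x$. Multiplying adjacent factors raises weight by one, and $\bar d$ raises it by at least one. So the bar construction is a weighted module, and $\epsilon$ preserves weight.

The following lemma is a filtered refinement of \cite[Lemma 3.1]{Zhou}, whose proof in turn adapts that of \cite[Theorem 29.14]{FHT}.

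\begin{lem}\label{homotopy}
Let $\Lambda W$ be a minimal Sullivan algebra and let $0\leq\ell\leq n$. Consider the condition
\begin{equation}\label{cond}
\Lambda^{>n}W\to\Lambda^{>n-\ell}W\ \text{ is zero in }\DD(\Lambda W).
\end{equation}

(i) If $\cat(\Lambda W)\leq n$, then \eqref{cond} holds with $\ell=n$.

(ii) If \eqref{cond} holds, then $\epsilon:B_\kk(\Lambda W,\Lambda^{>n}W)\to\Lambda W$ has a $\Lambda W$-linear null-homotopy $\theta_0$ such that $\theta_0(F^j)\subset\Lambda^{\geq j-\ell}W$ for all $j$.
\end{lem}

\begin{proof}
Let $\pi:P_{n+1}=\Lambda W\otimes X\to\Lambda^{>n}W$ be the resolution of Proposition \ref{resolution}.

(i) If $n=0$, then $\Lambda W$ is minimal with trivial cohomology, so $W=0$ and the claim is clear. Let $n\geq1$. By Theorem \ref{Hess}, $\pi$ has a null-homotopy with values in $\Lambda W$. Since $X$ lies in degrees at least $2$, this homotopy sends $X$ to positive degrees. Its image thus lies in $\Lambda^{>0}W$.

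(ii) Choose a null-homotopy $h:P_{n+1}\to\Lambda^{>n-\ell}W$ of $\pi$. Since $X$ has weight $n+1$ and $h$ is $\Lambda W$-linear, $h(F^jP_{n+1})\subset\Lambda^{\geq j-\ell}W$ for all $j$.

The bar construction is free over $\Lambda W$ on the elements $1[c_1|\cdots|c_k]x$ with monomial entries, all of weight at least $n+1$. Well-order them first by total height, then by $k$, and then arbitrarily. The differential of each involves only earlier generators. Lemma \ref{lifting} gives a filtration preserving morphism $\psi:B_\kk(\Lambda W,\Lambda^{>n}W)\to P_{n+1}$ with $\pi\psi=\epsilon$. Take $\theta_0=h\psi$.
\end{proof}

The next theorem is the central result of the paper. It makes no assumption on the category of the base.

\begin{thm}\label{factorization}
Let $\Lambda V=\Lambda Z\otimes\Lambda W$ be a relative Sullivan algebra with minimal fiber and twisting set $S$. Suppose that \eqref{cond} holds for some $0\leq\ell\leq n$. Let $m\geq0$ and put
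$$
N=m+n+\kappa_S(m,\ell).
$$
Then the inclusion $\Lambda^{>N}V\to\Lambda V$ factors in $\DD(\Lambda V)$ through the inclusion $\Lambda^{>m}Z\otimes\Lambda W\to\Lambda V$.
\end{thm}

\begin{proof}
Put $R=\Lambda Z/\Lambda^{>m}Z$ and
$$
E=R\otimes\Lambda W=\Lambda V/(\Lambda^{>m}Z\otimes\Lambda W).
$$
We must show that $\Lambda^{>N}V\to E$ is zero in $\DD(\Lambda V)$. The maps $d$, $d_0$ and $\delta_{a,b}$ descend to $E$. We write $R_r$ for the part of $R$ of word length $r$, so that $R_r=0$ for $r>m$.

\medskip
\noindent\textbf{Step 1.} Construct a descending chain of ideals in $E$.

For $0\leq r\leq m$ define
$$
t_r=n+1+(m-r)+\kappa_S(m-r,\ell).
$$
Then $t_0>t_1>\cdots>t_m=n+1$, and $r+t_r\leq N+1$. Let $(a,b)\in S$ and $r+a\leq m$. Adjoining $(a,b)$ to an optimal family for $\kappa_S(m-r-a,\ell)$ gives
$$
\kappa_S(m-r,\ell)\geq\kappa_S(m-r-a,\ell)+\ell+1-a-b.
$$
This is equivalent to
\begin{equation}\label{key}
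t_{r+a}\leq t_r+b-1-\ell .
\end{equation}
For $0\leq j\leq m+1$ set
$$
M_j=\bigoplus_{r=j}^mR_r\otimes\Lambda^{\geq t_r}W,
$$
so that $M_{m+1}=0$. Since $t_r$ decreases, $M_j$ is an ideal of $E$ and is stable under $d_0$. The derivation $\delta_{a,b}$ maps $R_r\otimes\Lambda^qW$ into $R_{r+a}\otimes\Lambda^{q+b-1}W$. By \eqref{key} it too preserves $M_j$. Hence $M_j$ is a submodule of $(E,d)$.

Since $r+t_r\leq N+1$, the image of $\Lambda^{>N}V$ in $E$ lies in $M_0$. It therefore suffices to show that the inclusion $\iota_0$ is zero in $\DD(\Lambda V)$, where $\iota_j:M_j\to E$ denotes the inclusion.

\medskip
\noindent\textbf{Step 2.} Construct a null-homotopy for the untwisted differential.

Let $B_j=B_R(E,M_j)$. As a graded $E$-module,
$$
B_j=\bigoplus_{r=j}^mR_r\otimes B_\kk(\Lambda W,\Lambda^{\geq t_r}W)\ \subset\ R\otimes B_\kk(\Lambda W,\Lambda^{>n}W).
$$
It carries two differentials, $D$ and $D_0$, obtained from $d$ and $d_0$ respectively. With $D_0$, it is a subcomplex of the tensor product of complexes on the right.

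The algebra structure of $E$ is the same for $d$ and $d_0$. So the parts of $D$ and $D_0$ that multiply adjacent factors agree, and
$$
D-D_0=\sum_{(a,b)\in S}\Delta_{a,b},
$$
where $\Delta_{a,b}$ applies the $R$-linear derivation $\delta_{a,b}$ to each factor in turn, with the usual signs. The map $\Delta_{a,b}$ preserves $B_j$. It raises the word length in $Z$ by $a$, changes the total word length in $W$ by $b-1$, and preserves the number of bars. Thus
\begin{equation}\label{Delta}
\Delta_{a,b}\big(B_j\cap(R_r\otimes F^w)\big)\subset R_{r+a}\otimes F^{w+b-1},
\end{equation}
where $F^w$ is the weight filtration of $B_\kk(\Lambda W,\Lambda^{>n}W)$.

Let $\theta_0$ be given by Lemma \ref{homotopy}(ii), and let $\theta:B_j\to E$ be the restriction of $\id_R\otimes\theta_0$. It is $E$-linear of degree $-1$, and
\begin{equation}\label{untwisted}
d_0\theta+\theta D_0=\iota_j\epsilon .
\end{equation}

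\medskip
\noindent\textbf{Step 3.} Show that the error caused by the twisting lies in the next ideal.

For $0\leq j\leq m$ define
$$
\phi=\iota_j\epsilon-(d\theta+\theta D):(B_j,D)\to(E,d).
$$
This is a morphism of $E$-modules, homotopic to $\iota_j\epsilon$. By \eqref{untwisted},
$$
\phi=-\sum_{(a,b)\in S}\big(\delta_{a,b}\,\theta+\theta\,\Delta_{a,b}\big).
$$
Let $y\in R_r\otimes B_\kk(\Lambda W,\Lambda^{\geq t_r}W)$ with $r\geq j$. Then $y\in R_r\otimes F^{t_r}$. The map $\theta_0$ lowers the filtration by at most $\ell$. Using \eqref{Delta}, we find that both $\delta_{a,b}\theta y$ and $\theta\Delta_{a,b}y$ lie in
$$
R_{r+a}\otimes\Lambda^{\geq t_r+b-1-\ell}W.
$$
This space is zero if $r+a>m$. Otherwise it is contained in $R_{r+a}\otimes\Lambda^{\geq t_{r+a}}W$ by \eqref{key}. Since $a\geq1$, we conclude that $\phi(B_j)\subset M_{j+1}$.

\medskip
\noindent\textbf{Step 4.} Iterate.

Regard $\phi$ as a morphism $B_j\to M_{j+1}$. Since $\epsilon:B_j\to M_j$ is a quasi-isomorphism, Step 3 gives
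$$
\iota_j=\iota_{j+1}\circ\phi\circ\epsilon^{-1}\quad\text{in }\DD(\Lambda V).
$$
Hence $\iota_0$ factors through $\iota_1,\iota_2,\ldots$, and finally through $M_{m+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main intro}(ii)]
If $(1,0)\in S$, then $\kappa_S(m,n)=mn$ and the claim is part (i).

Otherwise $\Lambda V$ is minimal, and $\cat(\Lambda W)=n$ by Proposition \ref{mapping}. By Lemma \ref{homotopy}(i), Theorem \ref{factorization} applies with $\ell=n$. Since $\Lambda Z$ is minimal and $\mcat(p)=m$, Proposition \ref{word length} shows that $\Lambda^{>m}Z\to\Lambda V$ is zero in $\DD(\Lambda Z)$. By adjunction, $\Lambda^{>m}Z\otimes\Lambda W\to\Lambda V$ is zero in $\DD(\Lambda V)$. Hence so is $\Lambda^{>N}V\to\Lambda V$ for $N=m+n+\kappa_S(m,n)$. Theorem \ref{Hess} gives $\cat(\Lambda V)\leq N$.
\end{proof}

Corollary \ref{length intro} follows because each sum in the definition of $\kappa_S(m,n)$ has at most $m$ terms, each at most $n+1-s$. Corollary \ref{finite intro} follows from Theorem \ref{main intro}(i) and Proposition \ref{mapping}.

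\begin{rmk}
Theorem \ref{factorization} also gives an estimate for modules, of the kind considered in \cite[Theorems 3.3 and 3.4]{Zhou}. Let $\overline P$ be a semifree $\Lambda Z$-module such that $\Lambda^{>m}Z\cdot\overline P\to\overline P$ is zero in $\DD(\Lambda Z)$, that is, $\mcat_{\Lambda Z}(\overline P)\leq m$. Put $P=\Lambda V\otimes_{\Lambda Z}\overline P$. Tensoring the factorization with $P$ shows that $\Lambda^{>N}V\cdot P\to P$ is zero in $\DD(\Lambda V)$, that is, $\mcat_{\Lambda V}(P)\leq m+n+\kappa_S(m,\ell)$.
\end{rmk}

\subsection{Sharpness of the estimates}

The first construction extends Example 1 of \cite[\S30(b)]{FHT}, which shows that \eqref{zhou1} is sharp. We use \eqref{cat=mcat} and Lemma \ref{basic} freely.

\begin{proof}[Proof of Theorem \ref{sharp intro}(i)]
Choose pairs $(a_1,b_1),\ldots,(a_k,b_k)$ that realize $\kappa_S(m,n)$, discarding any whose contribution is not positive. Put $c_j=n+1-b_j$, so that $c_j>a_j\geq1$. Put $a_0=m-\sum_{j\geq1}a_j$.

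Let $Z$ have basis $x_j,y_j$ for $0\leq j\leq k$, omitting $x_0,y_0$ if $a_0=0$. Let $W$ have basis $u,v$. Set
$$
|u|=2a_1\cdots a_k,\qquad |x_0|=2,\qquad |x_j|=c_j|u|/a_j\quad(j\geq1),
$$
and
$$
dx_j=du=0,\qquad dy_j=x_j^{a_j+1},\qquad dv=u^{n+1}-\sum_{j=1}^kx_j^{a_j}u^{b_j}.
$$
The degrees of $u$ and the $x_j$ are even, and they determine those of $v$ and the $y_j$. The base and the fiber are minimal, and the twisting set is contained in $S$.

The base is quasi-isomorphic to $R=\kk[x_j]/(x_j^{a_j+1})$, and the fiber to $\kk[u]/(u^{n+1})$. Their categories are therefore $m$ and $n$. Since $dv$ is monic in $u$, the algebra $H^*(\Lambda V)=R[u]/(dv)$ is free over $R$ with basis $1,u,\ldots,u^n$. The nonzero products $\prod_jx_j^{a_j}\in H^*(\Lambda V)$ and $u^n\in H^*(\Lambda W)$ show that $\mcat(p)=m$ and $\mcat(i)=n$.

For $T\subset\{1,\ldots,k\}$ write $c(T)=\sum_{j\in T}c_j$ and $\xi_T=\prod_{j\in\{1,\ldots,k\}\setminus T}x_j^{a_j}$. If $T\neq\emptyset$, the relation $dv=0$ gives
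$$
\xi_T\,u^{n+c(T)}=\sum_{j=1}^k\xi_T\,x_j^{a_j}u^{n+c(T)-c_j}=\sum_{j\in T}\xi_{T\setminus\{j\}}\,u^{n+c(T\setminus\{j\})},
$$
because $x_j^{2a_j}=0$. By induction, $\xi_Tu^{n+c(T)}=|T|!\,\xi_\emptyset u^n$. In particular,
$$
x_0^{a_0}u^{n+c_1+\cdots+c_k}=k!\,x_0^{a_0}x_1^{a_1}\cdots x_k^{a_k}u^n\neq0,
$$
where $x_0^{a_0}=1$ if $a_0=0$. The left side is a product of
$$
a_0+n+\sum_{j=1}^kc_j=m+n+\kappa_S(m,n)
$$
classes of positive degree. So $\cat(\Lambda V)$ is at least this number, and Theorem \ref{main intro}(ii) gives equality.
\end{proof}

For instance, $S=\{(1,1)\}$ gives a simply connected minimal Sullivan algebra attaining \eqref{zhou2}. A base generated in degree one needs a different construction, since its generators square to zero.

\begin{proof}[Proof of Theorem \ref{sharp intro}(ii)]
Let $Z$ have basis $z_1,\ldots,z_m$ in degree $1$, with $d=0$, so that $\cat(\Lambda Z)=m$. Take further generators $y_1,\ldots,y_m$ of degree $2n-1$ and $u$ of degree $2$. Put $\xi=\sum_jz_jy_j$ and
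$$
G=\Lambda(z_1,\ldots,z_m,y_1,\ldots,y_m)[u]/(u^{n+1}-\xi u),
$$
with zero differential. The algebra $G$ is free over $\Lambda(z_j,y_j)$ on $1,u,\ldots,u^n$, and the ideal $uG$ is free on $u,\ldots,u^n$.

Consider the subalgebra $E=\Lambda Z\oplus uG$. It is a free $\Lambda Z$-module with $E^1=Z$. Let $C=\kk\otimes_{\Lambda Z}E$. Then $C^1=0$ and $u^n\neq0$ in $C$. Also $(I_C)^{n+1}=0$, because $u^{n+1}G=\xi uG\subset Z\cdot E$. Hence $\cat(C)=n$.

The inclusion $\Lambda Z\to E$ is injective on $H^1$. By \cite[Theorem 14.12]{FHT}, it extends to a quasi-isomorphism $\Lambda V=\Lambda Z\otimes\Lambda W\to E$ from a relative Sullivan algebra with minimal fiber. Both sides are semifree over $\Lambda Z$, so the induced map $\Lambda W\to C$ is a quasi-isomorphism. Thus $\cat(\Lambda W)=n$, and $W^1=0$ because $\Lambda W$ is minimal with $H^1=0$. It follows that $V^1=Z$ and $V^{\geq2}=W$. For degree reasons $dW$ has no component in $Z$, so $\Lambda V$ is minimal.

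Finally, in $E=H^*(\Lambda V)$ we have
$$
u^{(m+1)n}=\xi^mu^n=m!\,z_1y_1\cdots z_my_m\,u^n\neq0 .
$$
Hence $\cat(\Lambda V)\geq(m+1)n$. Corollary \ref{length intro} with $s=2$ gives equality.
\end{proof}

Theorem \ref{main intro} can be exact when \eqref{zhou1} gives no information.

\begin{ex}
Take the algebra of Theorem \ref{sharp intro}(i) for $S=\{(1,0)\}$. Tensor it with the contractible relative Sullivan algebra $\Lambda(z,z')\otimes\Lambda(w,w')$, where $|w|=2$, $|w'|=3$, $dw=z$ and $dw'=z'$. The powers of $z'$ and of $w$ show that the new base and fiber both have infinite category. Up to quasi-isomorphism, the new morphisms $p,i$ and the old ones factor through each other. So their module categories are still $m$ and $n$, by Lemma \ref{basic}. The total algebra has category $(m+1)(n+1)-1$.
\end{ex}

\subsection{Estimating the Toomer invariant}

The \textbf{Toomer invariant} $e(\Lambda V)$ of a Sullivan algebra is the least $N$ such that $\Lambda^{>N}V\to\Lambda V$ is zero on cohomology. For a relative Sullivan algebra, $e_{\Lambda Z}(\Lambda V)$ is the least $m$ such that $\Lambda^{>m}Z\otimes\Lambda W\to\Lambda V$ is zero on cohomology. Since only cohomology is involved, the argument of Theorem \ref{factorization} can be carried out without the bar construction.

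\begin{proof}[Proof of Theorem \ref{e intro}]
We may assume that $n=e(\Lambda W)$ is finite. In each degree, $\Lambda W$ carries two finite flags: the word length filtration, and the flag formed by the coboundaries and the cocycles. Any two finite flags in a vector space admit a common adapted basis. We can therefore write
$$
\Lambda W=\operatorname{im}\bar d\oplus U\oplus U',\qquad \ker\bar d=\operatorname{im}\bar d\oplus U,
$$
so that the three projections preserve the word length filtration.

Let $\theta_0$ vanish on $U\oplus U'$ and be the inverse of $\bar d:U'\to\operatorname{im}\bar d$ on $\operatorname{im}\bar d$. The $U'$-component of a primitive is again a primitive. So the hypothesis gives $\theta_0(\Lambda^{\geq t}W)\subset\Lambda^{\geq t-\ell}W$ for all $t$. Moreover, $\id-(\bar d\theta_0+\theta_0\bar d)$ is the projection onto $U$. It vanishes on $\Lambda^{>n}W$, since every cocycle in $\Lambda^{>n}W$ is a coboundary.

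Put $N=m+n+\kappa_S(m,\ell)$. Define $R$, $E$, $t_r$ and $M_j$ as in the proof of Theorem \ref{factorization}. Step 1 of that proof uses neither \eqref{cond}, nor the inequality $\ell\leq n$, nor the minimality of the fiber, so it applies here. Let $\theta=\id_R\otimes\theta_0$. On $M_j$ we have $d_0\theta+\theta d_0=\id$. Hence a $d$-cocycle $x\in M_j$ satisfies
$$
x-d\theta x=x-(d\theta+\theta d)x=-\sum_{(a,b)\in S}(\delta_{a,b}\theta+\theta\delta_{a,b})x .
$$
The maps $\delta_{a,b}\theta$ and $\theta\delta_{a,b}$ send $R_r\otimes\Lambda^{\geq t_r}W$ into $R_{r+a}\otimes\Lambda^{\geq t_r+b-1-\ell}W$. By \eqref{key}, the right side lies in $M_{j+1}$.

Thus every cocycle in $M_j$ is cohomologous in $E$ to a cocycle in $M_{j+1}$. As $M_{m+1}=0$, the map $H^*(M_0)\to H^*(E)$ is zero. Hence so is $H^*(\Lambda^{>N}V)\to H^*(E)$. Since $e_{\Lambda Z}(\Lambda V)=m$, the map $H^*(\Lambda V)\to H^*(E)$ is injective. Therefore $e(\Lambda V)\leq N$.
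\end{proof}

\begin{rmk}\label{compare e}
The hypothesis of \cite[Theorem 1.3]{Zhou} is that $\Lambda^{\geq q+n+1}W\to\Lambda^{\geq q}W$ is zero on cohomology for all $q$. It implies that $e(\Lambda W)\leq n$ and that $\ell=n+1$ is admissible in Theorem \ref{e intro}. If $\cat(\Lambda W)=n$, then $\ell=n$ is admissible, by \cite[Lemma 3.1]{Zhou} or, for a minimal fiber, by Lemma \ref{homotopy}.

We always have $\kappa_S(m,\ell)\leq m\ell$, and $\kappa_S(m,\ell)\leq m(\ell-1)$ when $\Lambda V$ is minimal and $\ell\geq1$. Substituting these values recovers the bounds $(m+1)(n+2)-2$, $(m+1)(n+1)-1$ and $(m+1)n$ of that theorem. Theorem \ref{e intro} is stronger whenever $e(\Lambda W)<n$ or $\kappa_S$ falls below these values. It is attained by the algebras of Theorem \ref{sharp intro}(i), with $\ell=e(\Lambda W)=n$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Aoki}
K.~Aoki.
\newblock Berkovich 2-motives and normed ring stacks.
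\newblock arXiv:2603.01877.

\bibitem{CJ}
M.~Cuvilliez and B.~Jessup.
\newblock The rational LS-category of $k$-trivial fibrations.
\newblock {\em Proc. Amer. Math. Soc.}, 131, 2003.

\bibitem{FH}
Y.~F\'elix and S.~Halperin.
\newblock Rational L.-S. category and its applications.
\newblock {\em Trans. Amer. Math. Soc.}, 273:1--38, 1982.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
\newblock {\em Rational homotopy theory}.
\newblock Graduate Texts in Mathematics 205. Springer, 2001.

\bibitem{FHT2}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
\newblock {\em Rational homotopy theory II}.
\newblock World Scientific, 2015.

\bibitem{HL}
S.~Halperin and J.-M. Lemaire.
\newblock Notions of category in differential algebra.
\newblock In {\em Algebraic topology---rational homotopy}, Lecture Notes in Math. 1318, pages 138--154. Springer, 1988.

\bibitem{Hardie}
K.~A. Hardie.
\newblock A note on fibrations and category.
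\newblock {\em Michigan Math. J.}, 17:351--352, 1970.

\bibitem{hess}
K.~P. Hess.
\newblock A proof of Ganea's conjecture for rational spaces.
\newblock {\em Topology}, 30:205--214, 1991.

\bibitem{Mathew}
A.~Mathew.
\newblock Examples of descent up to nilpotence.
\newblock arXiv:1701.01528.

\bibitem{Stanley}
D.~Stanley.
\newblock On the Lusternik-Schnirelmann category of maps.
\newblock {\em Canad. J. Math.}, 54:608--633, 2002.

\bibitem{Var}
K.~Varadarajan.
\newblock On fibrations and category.
\newblock {\em Math. Z.}, 88:267--273, 1965.

\bibitem{Zhou}
J.~Zhou.
\newblock An upper bound for the Lusternik-Schnirelmann category of relative Sullivan algebras.
\newblock arXiv:2404.18939.

\end{thebibliography}

\end{document}
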